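# All homogenized problems for perforation along a manifold with a nonlinear Robin condition on the boundaries of cavities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equation $-\Delta u+u=f$ in a domain of dimension $n\ge3$ from which an arbitrary Lipschitz set, lying in the $\varepsilon$-neighbourhood of a closed hypersurface, is removed. The boundary of this set carries a Robin condition with a fixed monotone nonlinearity. We determine all homogenized problems that can be obtained by varying the geometry. Every sequence of perforations has a subsequence along which the solutions converge, uniformly on bounded sets of right-hand sides, and the limiting transmission condition satisfies a family of inequalities determined by the nonlinearity. Conversely, every transmission condition satisfying these inequalities is produced by some perforation. As applications, we find all nonlinear delta-interactions generated by a saturating law, prove that those generated by a quadratic law are analytic, and show that no perforation creates a nonlinear contact resistance.

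## 1. Introduction

Homogenization in domains with fine cavities concentrated near a surface has a long history; see the monographs [1], [2]. In the limit the cavities are replaced by a transmission condition. If they carry a nonlinear Robin condition $\partial_{\mathrm n}u+\beta a(u)=0$, the nonlinearity itself can change. For balls of critical size it becomes the solution $H$ of an equation $H(u)=c_1a(u-c_2H(u))$; see Kaizu [3] for cavities filling a volume and [4] for cavities along a manifold. Other shapes give other functions $H$, defined through exterior boundary value problems [5].

More recent works establish convergence that is uniform in the right-hand side. This was done for perforation along a curve in [6] and for perforation throughout a domain in [7], [8].

Our starting point is the paper [9] by Borisov and Mukhametrakhimova. They consider a nonlinear Robin condition on cavities placed non-periodically along a hypersurface. The cavities are separated, comparable in size and uniformly regular. Under these hypotheses they obtain, with uniform estimates, two homogenized problems: either the cavities disappear, or they produce the delta-interaction $\alpha(s)a(u)$.

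Each of these works fixes a class of geometries and computes its limit. They leave open what happens for an arbitrary geometry, and which nonlinearities can be made out of a given $a$. Complete answers to such questions are known for Dirichlet holes [10], for Neumann sieves [11], [12], and for linear conductors of unbounded contrast [13]. In those settings the limit has the same homogeneity as the original problem. For Robin conditions on varying domains there are instability examples [14] and lower semicontinuity theorems [15]; the absence of a theory comparable to [10] is pointed out in [16].

In the present paper we answer both questions for every monotone Lipschitz function $a$, real, complex or vector-valued. Nothing is assumed about the number, size, separation or topology of the cavities, and their regularity need not be uniform. We show that convergence along subsequences always holds and is uniform, and we give a necessary and sufficient condition for a transmission condition to be a limit.

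The closest result known to us is that of Dal Maso, Franzina and Zucco [12], which concerns the same kind of geometry with $a\equiv0$. Several of our ideas have predecessors.

- Realizing finite networks by microstructures is the strategy of Camar-Eddine and Seppecher [13].
- Lemma 1 is modelled on the duality between cable webs and monotone displacements [17]. Using $k$-tuples of states as the nodes of a network resembles a construction from valued constraint satisfaction [18].
- For $k=2$ our inequalities contain complete accretivity in the sense of Bénilan and Crandall [19].
- The amplification of a Robin coefficient by a corrugated boundary appears in [14], and Lemma 4 is a simple form of the lower semicontinuity used in [15].

Section 2 contains the setting and the results. Section 3 treats finite networks and examples of homogenized conditions. Section 4 collects auxiliary lemmas, and Sections 5 and 6 prove the two main theorems.

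## 2. Problem and main results

Let $\Omega\subset\mathbb R^n$, $n\ge3$, be a bounded Lipschitz domain. Let $S\subset\Omega$ be a smooth compact connected hypersurface without boundary, with unit normal $\nu$. Fix $\tau_0>0$ such that $x=s+\tau\nu(s)$, $s\in S$, $|\tau|\le\tau_0$, are coordinates in a subset of $\Omega$, and put $\Pi_t:=\{|\tau|\le t\}$.

Solutions take values in $\mathbb R^d$; the cases $d=1$ and $d=2$ correspond to real and complex solutions. A map $A$ is *monotone* if $(A(z)-A(z'))\cdot(z-z')\ge0$. We fix a number $b\ge0$ and make two assumptions.

**A1.** The map $a:\mathbb R^d\to\mathbb R^d$ is Lipschitz and monotone, and $a(0)=0$.

**A2.** The set $\theta^\varepsilon\subset\{|\tau|<\varepsilon\}$ is the closure of an open set with Lipschitz boundary. The scalar coefficient $\beta^\varepsilon\in L_\infty(\partial\theta^\varepsilon)$ satisfies $\beta^\varepsilon\ge b$.

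Put $\Omega^\varepsilon:=\Omega\setminus\theta^\varepsilon$. For $f\in L_2(\Omega)$ consider the problem
$$-\Delta u_\varepsilon+u_\varepsilon=f\ \text{ in }\Omega^\varepsilon,\qquad u_\varepsilon=0\ \text{ on }\partial\Omega,\qquad \partial_{\mathrm n}u_\varepsilon+\beta^\varepsilon a(u_\varepsilon)=0\ \text{ on }\partial\theta^\varepsilon. \tag{2.1}$$
Its weak solution vanishes on $\partial\Omega$ and satisfies
$$(u_\varepsilon,v)_{W_2^1(\Omega^\varepsilon)}+\int_{\partial\theta^\varepsilon}\beta^\varepsilon a(u_\varepsilon)\cdot v=(f,v)_{L_2(\Omega^\varepsilon)} \tag{2.2}$$
for all $v\in W_2^1(\Omega^\varepsilon)$ vanishing on $\partial\Omega$. It exists and is unique by the Minty–Browder theorem.

We now describe the limit problems. Let $\mathcal H$ be the space of functions in $W_2^1(\Omega\setminus S)$ vanishing on $\partial\Omega$. Let $\gamma u=(u_+,u_-)\in X:=W_2^{1/2}(S;\mathbb R^d)^2$ be the pair of traces at $\tau=\pm0$. A *law* is a maximal monotone set $\Lambda\subset X\times X^*$ containing $(0,0)$. The associated problem is to find $u_0\in\mathcal H$ and $p\in X^*$ such that
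$$(\gamma u_0,p)\in\Lambda,\qquad (u_0,v)_{\mathcal H}+\langle p,\gamma v\rangle=(f,v)_{L_2(\Omega)}\quad\text{for all }v\in\mathcal H. \tag{2.3}$$
Thus $-\Delta u_0+u_0=f$ off $S$, and $\Lambda$ relates the traces of $u_0$ to the fluxes $p_\pm=\pm\partial_\tau u_0|_{\tau=\pm0}$. The problem is uniquely solvable, and its solutions determine $\Lambda$; see Lemma 2.

For $z=(z_1,\dots,z_k)\in\mathbb R^{dk}$ put $\mathbf a(z):=(a(z_1),\dots,a(z_k))$. Define the cone of *test fields*
$$\mathcal V_k:=\big\{V:\mathbb R^{dk}\to\mathbb R^{dk}\ \text{Lipschitz and monotone}:\ \mathbf a(z)\cdot V(z)\ge0\ \text{for all }z\big\}.$$
Bold letters denote $k$-tuples. For a pair $\xi=(\xi_+,\xi_-)$ we write $V(\xi)=(V(\xi_+),V(\xi_-))$, and likewise $\mathbf a(\xi)$. Scalar products of pairs include the sum over both signs.

We call a law *admissible* if
$$\langle\mathbf p,\chi V(\boldsymbol\phi)\rangle\ \ge\ b\int_{\{\boldsymbol\phi_+\ne\boldsymbol\phi_-\}}\chi\,\mathbf a(\boldsymbol\phi)\cdot V(\boldsymbol\phi)\,ds \tag{2.4}$$
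for all $k$, all $(\phi^1,p^1),\dots,(\phi^k,p^k)\in\Lambda$, all $V\in\mathcal V_k$ and all non-negative $\chi\in C^\infty(S)$.

The first two theorems say that the admissible laws are exactly the homogenized conditions.

**Theorem 1.** *Let A1 and A2 hold. Every sequence $\varepsilon\to0$ has a subsequence for which there is an admissible law such that, for all $R>0$ and $t\in(0,\tau_0)$,*
$$\sup_{\|f\|_{L_2(\Omega)}\le R}\Big(\|u_\varepsilon-u_0\|_{L_2(\Omega\setminus\Pi_\varepsilon)}+\|u_\varepsilon-u_0\|_{W_2^1(\Omega\setminus\Pi_t)}\Big)\to0 .$$

**Theorem 2.** *Let A1 hold and let $\Lambda$ be an admissible law. Then there are sets $\theta^\varepsilon$ and positive constants $\beta^\varepsilon$ satisfying A2, with $\beta^\varepsilon=b$ if $b>0$, such that for all $R>0$*
$$\sup_{\|f\|_{L_2(\Omega)}\le R}\Big(\|u_\varepsilon-u_0\|_{L_2(\Omega^\varepsilon)}+\|u_\varepsilon-u_0\|_{W_2^1(\Omega\setminus\Pi_\varepsilon)}\Big)\to0,\qquad\varepsilon\to0 .$$

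The next theorem specializes the criterion to the classical conditions
$$u_+=u_-,\qquad p_++p_-=H(u_+), \tag{2.5}$$
$$p_\pm=b\,a(u_\pm)+N_\pm(u_+,u_-). \tag{2.6}$$
Here $H:\mathbb R^d\to\mathbb R^d$ and $N:\mathbb R^{2d}\to\mathbb R^{2d}$ are Lipschitz, monotone and vanish at zero. Both conditions define laws, and the first is a nonlinear delta-interaction.

A *network* consists of two terminals $\pm$, a finite set $Z$ of inner nodes, conductances $c_{zz'}=c_{z'z}\ge0$ on $Z\cup\{+,-\}$, and weights $m_z\ge0$ on $Z$. Each inner node must be connected to a terminal through edges of positive conductance. For functions $v,w$ on the nodes put
$$\mathfrak n(v,w):=\sum_{\{z,z'\}}c_{zz'}(v_z-v_{z'})\cdot(w_z-w_{z'})+\sum_{z\in Z}m_z\,a(v_z)\cdot w_z .$$
Given $v_\pm$, there is a unique *equilibrium* $v$, defined by $\mathfrak n(v,w)=0$ whenever $w_\pm=0$. The *response* $N$ of the network is defined by $\mathfrak n(v,w)=N(v_+,v_-)\cdot(w_+,w_-)$. Its *total response* is $H(u):=N_+(u,u)+N_-(u,u)$.

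**Theorem 3.** *Under A1 the following are equivalent for the law (2.5), respectively (2.6).*

*(a) The law is admissible.*

*(b) For all $k$ and $V\in\mathcal V_k$ one has $\mathbf H(z)\cdot V(z)\ge0$ for all $z$, respectively $\mathbf N(\xi)\cdot V(\xi)\ge0$ for all pairs $\xi$.*

*(c) $H$ is a pointwise limit of total responses, respectively $N$ is a pointwise limit of responses, of networks.*

The last theorem gives explicit consequences. We call $H$ admissible if the law (2.5) is.

**Theorem 4.** *Let $d=1$ and let A1 hold.*

*(i) The law (2.6) with $N_\pm=\pm g(u_+-u_-)$ is admissible if and only if $g$ is linear.*

*(ii) If $a(u)=\max(-1,\min(u,1))$, then $H$ is admissible if and only if it is odd, linear on $[0,1]$ and concave on $[0,\infty)$.*

*(iii) If $a(u)=u^2$ on $[0,1]$, then every admissible $H$ is real analytic on $(0,1)$, and $(-1)^jH^{(j)}\ge0$ there for all $j\ge2$.*

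*(iv) For $a$ as in (iii) and each $k$, there is a function $H_*\in C^\infty[0,1]$ that agrees at any $k$ given points with some admissible $H$, but is not the restriction of any admissible $H$.*

Let us comment on these results. The choice $\beta^\varepsilon=b=1$ gives the boundary condition of [9], and only the geometry varies. The choice $b=0$ allows all non-negative coefficients, including the large ones used in [3]–[5]. The right-hand side of (2.4) reflects that a jump requires a wall, and that both faces of the wall react.

The weight $\chi$ expresses locality. For instance, the field $V(z)=(z_1-z_2,z_2-z_1)$ shows that $(p^1-p^2)\cdot(\phi^1-\phi^2)$ is a non-negative measure on $S$.

By Theorem 3, the attainable functions $H$ depend only on $a$, and not on $n$, $S$ or $b$. A network with one inner node gives Kaizu's nonlinearity, and the multiples of $a$ obtained in [9] are limits of such responses.

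The laws in Theorem 4(i) satisfy the comparison principle for every non-decreasing $g$. Hence the maximum principle is not the only obstruction, in contrast with the linear closure theorem of [13]. Theorem 4(iv) shows that no test involving a bounded number of values can describe the attainable nonlinearities on $[0,1]$.

Unlike [9], we treat only the operator $-\Delta+1$ in a bounded domain, and $a$ is monotone and independent of $x$. We give no rate, since under A2 alone the convergence can be arbitrarily slow.

## 3. Networks and examples of homogenized conditions

### 3.1. Construction of a network from the inequalities

We use $\mathfrak n$ also for $\mathbb R^{dk}$-valued functions, with $\mathbf a$ in place of $a$, and put $\mathcal D(w):=\sum_{\{z,z'\}}c_{zz'}|w_z-w_{z'}|^2$. In the next lemma the inner nodes are themselves points of $\mathbb R^{dk}$. For a pair $y$, let $v^y$ be the configuration with $v^y_\pm=y_\pm$ and $v^y_z=z$ for $z\in Z$.

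**Lemma 1.** *Let $\xi,q\in(\mathbb R^{dk})^2$ and $e,\kappa>0$. Suppose that $q\cdot V(\xi)\ge-e$ for every $1$-Lipschitz $V\in\mathcal V_k$. Then there are $q'$, arbitrarily close to $q$, and a network with $\xi_\pm\in Z\subset\mathbb R^{dk}$ such that, for all $y$ and $w$,*
$$\big|\mathfrak n(v^y,w)-q'\cdot(w_+,w_-)\big|\le\big(5\sqrt e+\kappa^{-1/2}|\kappa(y-\xi)-q'|\big)\,\mathcal D(w)^{1/2}. \tag{3.1}$$
*All weights and all conductances between inner nodes are positive. The terminal $\pm$ is joined only to $\xi_\pm$, with conductance $\kappa$. If $\xi_+=\xi_-$ and $q_+=q_-$, one may take $q'_+=q'_-$.*

*Proof.* Let $\mathcal M$ be the vector space of finite sums $\sum g_j\delta_{z_j}$ with $g_j,z_j\in\mathbb R^{dk}$. Let $\mathcal K\subset\mathcal M$ be the convex cone generated by the elements $(z-z')(\delta_z-\delta_{z'})$ and $\mathbf a(z)\delta_z$. Fix $L>0$. Define $\mathfrak p(F)$ as the infimum of $L|g_0|+\sum_j|g_j||z_j-z_j'|$ over all representations
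$$F=K+g_0\delta_{\xi_+}+\sum_jg_j(\delta_{z_j}-\delta_{z_j'}),\qquad K\in\mathcal K,\quad z_j\ne z_j'. \tag{3.2}$$
The functional $\mathfrak p$ is finite, non-negative and sublinear.

Put $F_0:=q_+\delta_{\xi_+}+q_-\delta_{\xi_-}$. By the Hahn–Banach theorem there is a linear functional $\ell\le\mathfrak p$ with $\ell(F_0)=\mathfrak p(F_0)$. Write $\ell(g\delta_z)=-g\cdot V(z)$. Since $\mathfrak p(g(\delta_z-\delta_{z'}))\le|g||z-z'|$, the map $V$ is $1$-Lipschitz. Since $\mathfrak p=0$ on $\mathcal K$, it belongs to $\mathcal V_k$. Hence $\mathfrak p(F_0)=-q\cdot V(\xi)\le e$.

Take a representation (3.2) of $F_0$ of cost at most $2e$, and let $Z$ consist of $\xi_\pm$ and all points occurring in it. The coefficients of $K$ define conductances and weights on $Z$. Put
$$\mathcal Q(w):=\sum_{\{z,z'\}\subset Z}c_{zz'}(z-z')\cdot(w_z-w_{z'})+\sum_{z\in Z}m_z\mathbf a(z)\cdot w_z,\qquad q':=(q_+-g_0,q_-).$$
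Then $|q'-q|\le2e/L$, and (3.2) gives
$$\mathcal Q(w)-q'\cdot(w_{\xi_+},w_{\xi_-})=-\sum_jg_j\cdot(w_{z_j}-w_{z_j'}).$$

We modify the coefficients in three steps. First, increase $c_{z_jz_j'}$ by $|g_j|/|z_j-z_j'|$ for each $j$. Both the resulting change of $\mathcal Q(w)$ and the right-hand side above are bounded by
$$\sum_j|g_j||w_{z_j}-w_{z_j'}|\le\sqrt{2e}\,\mathcal D(w)^{1/2}.$$
Second, add to all conductances on $Z$ a number $t>0$ with $t\sum|z-z'|^2\le e$. This changes $\mathcal Q(w)$ by at most $\sqrt e\,\mathcal D(w)^{1/2}$. Third, add a small $t'>0$ to all weights. As the graph is now connected, the change equals $t'\sum_z\mathbf a(z)\cdot w_{\xi_+}+O(t')\mathcal D(w)^{1/2}$. We absorb the first term in $q'_+$.

For large $L$ and small $t'$, the vector $q'$ is as close to $q$ as required, and
$$|\mathcal Q(w)-q'\cdot(w_{\xi_+},w_{\xi_-})|\le5\sqrt e\,\mathcal D(w)^{1/2}.$$
If $\xi_+=\xi_-$, this involves only $q'_++q'_-$, so $q'$ may be symmetrized. After attaching the terminals we have
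$$\mathfrak n(v^y,w)-q'\cdot(w_+,w_-)=\mathcal Q(w)-q'\cdot(w_{\xi_+},w_{\xi_-})+\sum_\pm\big(\kappa(y_\pm-\xi_\pm)-q'_\pm\big)\cdot(w_\pm-w_{\xi_\pm}),$$
and (3.1) follows. ∎

### 3.2. Proof of Theorem 3

Condition (b) implies (a) by integration over $S$, since $\mathbf a\cdot V\ge0$. Conversely, (2.4) for constant $\boldsymbol\phi$ gives (b). For the law (2.6) this argument applies when $\xi_+\ne\xi_-$, and the remaining case follows by continuity.

If $v$ is a $k$-tuple of equilibria of a network and $w_z:=V(v_z)$, then every term of $\mathfrak n(v,w)$ is non-negative. Thus responses and total responses satisfy (b), and so do their pointwise limits. In particular they are monotone.

Assume (b) for $N$. Let $\xi^1,\xi^2,\dots$ be dense in $\mathbb R^{2d}$. Apply Lemma 1 to the first $k$ points, with $q^l=N(\xi^l)$, $\kappa=k$, $e=k^{-3}$ and $|q'-q|\le1/k$. Let $v$ be the equilibrium with terminal values $y=\xi+q'/\kappa$, and put $w=v-v^y$. The monotonicity of $a$ and (3.1) give
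$$\mathcal D(w)\le-\mathfrak n(v^y,w)\le5\sqrt e\,\mathcal D(w)^{1/2}.$$
The response at $y$ equals $q'-\kappa(w_{\xi_+},w_{\xi_-})$, so it differs from $q'$ by at most $5\sqrt{\kappa e}=5/k$.

We have obtained monotone responses $N^k$ and points $y^{l,k}\to\xi^l$ with $N^k(y^{l,k})\to N(\xi^l)$. For any $\eta\in\mathbb R^{2d}$,
$$(N^k(\eta)-N^k(y^{l,k}))\cdot(\eta-y^{l,k})\ge0 .$$
Choosing finitely many $\xi^l$ whose convex hull contains $\eta$ in its interior, we see that $N^k(\eta)$ is bounded. Each limit point $\bar q$ satisfies $(\bar q-N(\xi^l))\cdot(\eta-\xi^l)\ge0$ for all $l$. By the continuity of $N$, $\bar q=N(\eta)$.

For $H$ the argument is the same, with $\xi_+=\xi_-$ and $q_\pm=\mathbf H(\xi_+)/2$. ∎

### 3.3. Proof of Theorem 4

(i) A linear non-decreasing $g$ is the response of one edge joining the terminals.

For the converse, let $Q=[0,R]^2$, and let $\partial I_Q$ be its normal cone. For either sign, the operator
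$$A(z):=\pm(z_2,-z_1)+(R,R)+\partial I_Q(z)$$
is maximal monotone. Moreover, $\mathbf a(z)\cdot w\ge0$ for $w\in A(z)$, because $a(z_l)\ge0$ and $w_l$ can be negative only if $z_l=0$.

Put $J_\lambda=(I+\lambda A)^{-1}$ and $A_\lambda=(I-J_\lambda)/\lambda$. The map $A_\lambda$ is Lipschitz and monotone, $A_\lambda(z)\in A(J_\lambda z)$, and $A_\lambda\to A$ in the interior of $Q$ as $\lambda\to0$ [20, Ch. II]. By the monotonicity of $a$,
$$\mathbf a(z)\cdot A_\lambda(z)\ge\mathbf a(J_\lambda z)\cdot A_\lambda(z)\ge0,$$
so $A_\lambda\in\mathcal V_2$. Given $t_1,t_2$, take $R$ large and $\xi_\pm$ in the interior of $Q$ with $\xi_+-\xi_-=(t_1,t_2)$. Theorem 3(b) gives $\pm(g(t_1)t_2-g(t_2)t_1)\ge0$ in the limit. Hence $g$ is linear.

In the remaining parts, $v_z(u)$ is the equilibrium with $v_\pm=u$. By the comparison principle, $0\le v_z(u)\le u$ for $u\ge0$. The total response is
$$H(u)=\sum_{z\in Z}(c_{+z}+c_{-z})(u-v_z(u)). \tag{3.3}$$

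(ii) The functions $v_z$ are odd, and they are linear on $[0,1]$. Since $a$ is concave on $[0,\infty)$, the average of two non-negative equilibria is a supersolution. Thus $v_z$ is convex on $[0,\infty)$. Necessity now follows from (3.3) and Theorem 3(c).

A single inner node with weight $m$ and total conductance $c$ gives
$$H(u)=\frac{cm}{c+m}\min\Big(u,1+\frac mc\Big),\qquad u\ge0 .$$
Every non-decreasing $H$ with the stated properties is a pointwise limit of non-negative combinations of such functions. Condition (b) of Theorem 3 is preserved by these operations.

(iii) A Bernstein function is a smooth non-negative function $B$ on $(0,\infty)$ with $(-1)^{j-1}B^{(j)}\ge0$ for $j\ge1$. This class is closed under non-negative combinations, compositions and pointwise limits [21, Ch. 3].

Put $c_z=\sum_{z'}c_{zz'}$. The inverse $B_z$ of $t\mapsto t+m_zt^2/c_z$ on $[0,\infty)$ is a Bernstein function. The iteration
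$$v_z\mapsto B_z\Big(\sum_{z'}c_{zz'}v_{z'}/c_z\Big),\qquad v_\pm=u,$$
started from zero at the inner nodes, is increasing and bounded by $u$. For $u\le1$ its limit is the equilibrium. Thus each $v_z$ agrees on $(0,1]$ with a Bernstein function.

By (3.3), the finite differences of total responses satisfy $(-1)^j\Delta_t^jH\ge0$ on $(0,1)$ for $j\ge2$ and $t>0$. This passes to every admissible $H$. If $L$ is the Lipschitz constant of $H$, the function $H(u)+L(1-u)$ satisfies the same inequalities for all $j\ge0$. By Bernstein's theorem [22, Ch. IV], such a function is real analytic and its derivatives alternate in sign.

(iv) One inner node with weight $1$ and total conductance $1/\lambda$ gives, on $[0,1]$,
$$H_\lambda(u)=u^2\omega(\lambda u),\qquad \omega(t):=4(1+\sqrt{1+4t})^{-2}.$$
The Taylor coefficients of $\omega$ are Catalan numbers up to sign, so none vanishes. Letting $\lambda\to0$ and using induction, we see that the closed span of the functions $\omega(\lambda\,\cdot)$ in $C^k[0,1]$ contains all monomials.

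Choose finite linear combinations $\omega_0,\dots,\omega_{k-1}$ of these functions that are close to $1,u,\dots,u^{k-1}$ in $C^k$. Let $\lambda_1,\dots,\lambda_m$ be the parameters used. At any $k$ points of $[0,1]$, the matrix of successive divided differences of the monomials is unitriangular with bounded entries. Hence the corresponding matrix for the $\omega_j$ has a uniformly bounded inverse.

Fix $\psi\in C^\infty[0,1]$ that is not analytic on $(0,1)$. At any $k$ points it therefore agrees with a combination of the $\omega(\lambda_i\,\cdot)$ with uniformly bounded coefficients. For small $t>0$, the function $H_*:=\sum_iH_{\lambda_i}+tu^2\psi$ then agrees at any $k$ points with a positive combination of the $H_{\lambda_i}$. By (iii), it is not the restriction of an admissible function. ∎

## 4. Auxiliary lemmas

Let $\mathcal E:X\to\mathcal H$ be the extension of minimal norm, and give $X$ the norm $\|\mathcal E\phi\|_{\mathcal H}$. Let $\mathcal B:X\to X^*$ be the Riesz isometry, and define $F_f\in X^*$ by $\langle F_f,\psi\rangle=(f,\mathcal E\psi)_{L_2(\Omega)}$. Since $\mathcal E$ is injective, the functionals $F_f$ with bounded $f$ are dense in $X^*$.

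**Lemma 2.** *On any monotone set the map $(\phi,p)\mapsto\mathcal B\phi+p$ is bi-Lipschitz. It is onto $X^*$ if and only if the set is maximal. For every law, problem (2.3) is uniquely solvable, and the pairs $(\gamma u_0,p)$ corresponding to bounded $f$ are dense in the law. If $f_j\rightharpoonup f$ in $L_2(\Omega)$, then $u_0(f_j)\to u_0(f)$ in $\mathcal H$.*

*Proof.* Monotonicity gives
$$\|\mathcal B(\phi-\phi')+p-p'\|^2\ge\|\phi-\phi'\|^2+\|p-p'\|^2 .$$
The criterion for maximality is Minty's theorem [20, Ch. II]. With respect to the decomposition $\mathcal H=\ker\gamma\oplus\mathcal EX$, problem (2.3) splits into a linear Dirichlet problem and the equation $\mathcal B\phi+p=F_f$ with $(\phi,p)\in\Lambda$. This proves solvability and density. The last claim follows from
$$\|u_0(f_j)-u_0(f)\|_{\mathcal H}^2\le(f_j-f,u_0(f_j)-u_0(f))$$
and the compactness of the embedding $\mathcal H\subset L_2(\Omega)$. ∎

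Define $\Phi_t:\Omega\setminus S\to\Omega\setminus\Pi_t$ by $(s,\tau)\mapsto(s,\tau\pm t(1-|\tau|/\tau_0))$ for $0<\pm\tau<\tau_0$, and as the identity elsewhere. Then $D\Phi_t=I+O(t)$, and $g\circ\Phi_t\to g$ in $L_2$ for every $g\in L_2(\Omega)$.

This has the following consequence. Let $w_\varepsilon$ be bounded in $W_2^1(\Omega\setminus\Pi_\varepsilon)$ and vanish on $\partial\Omega$. Along a subsequence, $w_\varepsilon\circ\Phi_\varepsilon\rightharpoonup w$ in $\mathcal H$, and then
$$1_{\Omega\setminus\Pi_\varepsilon}w_\varepsilon\to w\ \text{ in }L_2(\Omega),\qquad w_\varepsilon|_{\tau=\pm\varepsilon}\to w_\pm\ \text{ in }L_2(S). \tag{4.1}$$
We shall also use that $\nabla w\cdot\nabla V(w)\ge0$ almost everywhere when $V$ is Lipschitz and monotone. This follows by taking difference quotients along coordinate lines.

**Lemma 3.** *The solutions of (2.1) satisfy $\|u_\varepsilon(f)\|_{L_\infty}\le\|f\|_{L_\infty}$ and*
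$$\|u_\varepsilon(f)-u_\varepsilon(f')\|^2_{W_2^1(\Omega^\varepsilon)}\le(f-f',u_\varepsilon(f)-u_\varepsilon(f'))_{L_2(\Omega^\varepsilon)}. \tag{4.2}$$
*If $f_\varepsilon\rightharpoonup f$ in $L_2(\Omega)$, then $\|u_\varepsilon(f_\varepsilon)-u_\varepsilon(f)\|_{L_2(\Omega\setminus\Pi_\varepsilon)}\to0$.*

*Proof.* Inequality (4.2) follows from (2.2) and the monotonicity of $a$.

Let $P_M$ be the projection of $\mathbb R^d$ onto the ball of radius $M$. Both $P_M$ and $I-P_M$ are monotone and send each vector to a non-negative multiple of itself. Testing (2.2) with $(I-P_M)u_\varepsilon$, where $M=\|f\|_{L_\infty}$, gives $\int(|u_\varepsilon|-M)_+^2\le0$.

For $w_\varepsilon=u_\varepsilon(f_\varepsilon)-u_\varepsilon(f)$, testing with $P_1w_\varepsilon$ gives
$$\int_{\Omega^\varepsilon}|P_1w_\varepsilon|^2\le\int_{\Omega^\varepsilon}(f_\varepsilon-f)\cdot P_1w_\varepsilon .$$
The part of the last integral over $\Pi_\varepsilon$ is $O(\varepsilon^{1/2})$. The rest tends to zero by the compactness in (4.1). Hence every limit $w$ in (4.1) vanishes. ∎

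**Lemma 4.** *Let $\mathbf u_\varepsilon$ be bounded in $W_2^1(\Omega^\varepsilon;\mathbb R^{dk})$, with $\mathbf u_\varepsilon|_{\tau=\pm\varepsilon}\to\boldsymbol\phi_\pm$ in $L_2(S)$. For continuous non-negative functions $G$ on $\mathbb R^{dk}$ and $\chi$ on $S$,*
$$\liminf_{\varepsilon\to0}\int_{\partial\theta^\varepsilon}\chi(s)\,G(\mathbf u_\varepsilon)\ge\int_{\{\boldsymbol\phi_+\ne\boldsymbol\phi_-\}}\chi\,\big(G(\boldsymbol\phi_+)+G(\boldsymbol\phi_-)\big)\,ds .$$

*Proof.* Pass to a sequence realizing the lower limit. Extend each $\mathbf u_\varepsilon$ to $W_2^1(\Omega)$ and take its precise representative. For almost every $s$, this representative is absolutely continuous on the normal segment $|\tau|\le\varepsilon$ over $s$, and it equals the trace wherever the segment meets $\partial\theta^\varepsilon$.

We have $\|\nabla\mathbf u_\varepsilon\|_{L_1(\Omega^\varepsilon\cap\Pi_\varepsilon)}=O(\varepsilon^{1/2})$. Along a subsequence, for almost every $s$, the variation of $\mathbf u_\varepsilon$ on the part of the segment lying in $\Omega^\varepsilon$ therefore tends to zero, and the end values tend to $\boldsymbol\phi_\pm(s)$.

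If $\boldsymbol\phi_+(s)\ne\boldsymbol\phi_-(s)$, the segment must meet $\theta^\varepsilon$ for small $\varepsilon$. At the highest and lowest points of intersection, $\mathbf u_\varepsilon$ tends to $\boldsymbol\phi_+(s)$ and $\boldsymbol\phi_-(s)$, so these two points of $\partial\theta^\varepsilon$ are distinct. The projection $\partial\theta^\varepsilon\to S$ has Jacobian at most $1+O(\varepsilon)$. The area formula and Fatou's lemma finish the proof. ∎

**Lemma 5.** *Let $\mathbf u\in\mathcal H^k$ and $W=\{\mathbf u_+\ne\mathbf u_-\}$. There are $\mathbf u'\in\mathcal H^k$, smooth up to $S$ from each side, and an open set $W'\subset S$ with smooth (possibly empty) boundary such that $\operatorname{supp}(\mathbf u'_+-\mathbf u'_-)\subset W'$. The quantities $\|\mathbf u'-\mathbf u\|_{\mathcal H}$ and $|W\triangle W'|$ can be made arbitrarily small.*

*Proof.* Take $\mathbf u_j\to\mathbf u$ smooth up to $S$ from each side, and let $\psi_j\to\psi$ be their jumps. Let $\zeta$ be a smooth cut-off equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. Put $\Theta_t(z)=\zeta(|z|/t)z$.

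The maps $\Theta_t$ are uniformly Lipschitz and $|\Theta_t|\le3t$. Vitali's theorem, applied to the double integral in the $W_2^{1/2}$-norm, shows that $\Theta_t(\psi_j)\to0$ in $W_2^{1/2}(S)$ as $t\to0$ and $j\to\infty$.

Put $\mathbf u'=\mathbf u_j-\mathcal E(\Theta_t(\psi_j),0)$. Its jump is supported in $\{|\psi_j|\ge2t\}$. Put $W'=\{|\psi_j|>t'\}$, where $t'\in(t,2t)$ is a regular value of $|\psi_j|$. Then
$$W\triangle W'\subset\{0<|\psi|\le3t\}\cup\{|\psi_j-\psi|>t\}.$$
It remains to take $t$ small and then $j$ large. ∎

A *coordinate cube* in $S$ is the image of a closed Euclidean cube under a geodesic normal chart. For such a cube $D_i$, let $\langle\,\cdot\,\rangle_i$ denote the mean over $D_i$ with respect to Lebesgue measure in the chart.

**Lemma 6.** *Let $\mathbf u\in\mathcal H^k$, $\boldsymbol\phi=\gamma\mathbf u$ and $\mathbf p^0\in(X^*)^k$. Suppose that $\langle\mathbf p^0,\chi V(\boldsymbol\phi)\rangle\ge0$ for all smooth $\chi\ge0$ and all $V\in\mathcal V_k$. For every $\delta>0$ there are $\kappa>0$ and disjoint coordinate cubes $D_1,\dots,D_I$, together with pairs $\xi_i,q_i$, numbers $\delta_i$ and networks of the type described in Lemma 1, such that*
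$$\Big|\langle\mathbf p^0,\gamma\mathbf v\rangle-\sum_iq_i\cdot\langle\gamma\mathbf v\rangle_i\Big|\le\delta\|\mathbf v\|_{\mathcal H}\qquad\text{for all }\mathbf v\in\mathcal H^k, \tag{4.3}$$
$$|\mathfrak n_i(v^y,w)-q_i\cdot(w_+,w_-)|\le(\delta_i+\kappa^{1/2}|y-\xi_i|)\,\mathcal D_i(w)^{1/2}\qquad\text{for all }y,w, \tag{4.4}$$
$$\sum_i\big(\delta_i^2+\kappa\langle|\boldsymbol\phi-\xi_i|^2\rangle_i\big)<\delta^2. \tag{4.5}$$

*Proof.* Let $\{s_i\}$ be a maximal $h$-separated subset of $S$. Let $\{\rho_i\}$ be a smooth non-negative partition of unity subordinate to the geodesic balls $B(s_i,2h)$, with $|\nabla\rho_i|\le C/h$. Let $D_i$ be the coordinate cube of side $h/(2n)$ centred at $s_i$. Put
$$U_i^\pm=\{s\in B(s_i,2h),\ 0<\pm\tau<h\},\qquad U_i=U_i^+\cup U_i^-,\qquad\kappa=h^{n-2}.$$
The sets $U_i$ have bounded overlap. Below, $C$ does not depend on $i$ or $h$.

Write $\langle\mathbf p^0,\gamma\mathbf v\rangle=(\mathbf P,\mathbf v)_{\mathcal H}$ with $\mathbf P\in\mathcal H^k$, and put $\pi_i=\|\mathbf P\|_{W_2^1(U_i)}$. Since $U_i\subset\Pi_h$, we have $\sum\pi_i^2\to0$ as $h\to0$. Using the function $\rho_i(s)(1-|\tau|/h)_+\mathbf v$, we obtain
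$$|\langle\mathbf p^0,\rho_i\gamma\mathbf v\rangle|\le C\pi_i\big(\|\nabla\mathbf v\|_{L_2(U_i)}+h^{-1}\|\mathbf v\|_{L_2(U_i)}\big),\qquad\mathbf v\in W_2^1(U_i). \tag{4.6}$$
The rescaled Poincaré and trace inequalities give
$$h^{-2}\|\mathbf v-\langle\mathbf v_\pm\rangle_i\|^2_{L_2(U_i^\pm)}+\kappa\big\langle|\mathbf v_\pm-\langle\mathbf v_\pm\rangle_i|^2\big\rangle_i\le C\|\nabla\mathbf v\|^2_{L_2(U_i^\pm)}. \tag{4.7}$$

Put $\xi_i=\langle\boldsymbol\phi\rangle_i$, and define $q_i^0$ by $q_i^0\cdot y=\langle\mathbf p^0,\rho_iy\rangle$ for constant pairs $y$. By (4.6) and (4.7),
$$|q_i^0|\le C\kappa^{1/2}\pi_i,\qquad|\langle\mathbf p^0,\rho_i\gamma\mathbf v\rangle-q_i^0\cdot\langle\gamma\mathbf v\rangle_i|\le C\pi_i\|\nabla\mathbf v\|_{L_2(U_i)}. \tag{4.8}$$
For a $1$-Lipschitz $V\in\mathcal V_k$, the hypothesis with $\chi=\rho_i$ and the same two estimates give
$$q_i^0\cdot V(\xi_i)\ge\langle\mathbf p^0,\rho_i(V(\xi_i)-V(\boldsymbol\phi))\rangle\ge-e_i,\qquad e_i:=C\pi_i\|\nabla\mathbf u\|_{L_2(U_i)}+h^n .$$

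Apply Lemma 1 to $\xi_i,q_i^0,e_i,\kappa$, and call the resulting vector $q_i$. Then (4.4) holds with $\delta_i=5\sqrt{e_i}+\kappa^{-1/2}|q_i|$. As $h\to0$, the three sums
$$\sum_ie_i,\qquad\kappa^{-1}\sum_i|q_i^0|^2,\qquad\kappa\sum_i\langle|\boldsymbol\phi-\xi_i|^2\rangle_i$$
tend to zero; the last is at most $C\|\nabla\mathbf u\|^2_{L_2(\Pi_h)}$. Fix $h$ small and then take $q_i$ close enough to $q_i^0$. This gives (4.5), and summing (4.8) gives (4.3). ∎

## 5. Homogenized problem for an arbitrary perforation

In this section we prove Theorem 1.

By (4.2), the maps $f\mapsto u_\varepsilon(f)\circ\Phi_\varepsilon$ from $L_2(\Omega)$ to $\mathcal H$ are uniformly Lipschitz, and they vanish at $f=0$. A diagonal argument gives a subsequence along which they converge weakly for every $f$. Denote the limit by $u_0(f)$.

This limit solves the equation off $S$. Hence there is a unique $p(f)\in X^*$ satisfying the integral identity in (2.3). We pass to the limit in (4.2), using (4.1) and $\|f-f'\|_{L_2(\Pi_\varepsilon)}\to0$, and obtain
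$$\|u_0(f)-u_0(f')\|^2_{\mathcal H}\le(f-f',u_0(f)-u_0(f')).$$
This says exactly that the set of pairs $(\gamma u_0(f),p(f))$ is monotone. Let $\Lambda$ be its closure. The image of $\Lambda$ under $(\phi,p)\mapsto\mathcal B\phi+p$ is closed and contains every $F_f$. By Lemma 2, $\Lambda$ is a law, and $u_0(f)$ solves (2.3).

Next we prove uniformity. Suppose that $f_\varepsilon\rightharpoonup f$ along a further subsequence. The differences
$$u_\varepsilon(f_\varepsilon)-u_\varepsilon(f),\qquad u_\varepsilon(f)-u_0(f),\qquad u_0(f)-u_0(f_\varepsilon)$$
tend to zero in $L_2(\Omega\setminus\Pi_\varepsilon)$ by Lemma 3, (4.1) and Lemma 2, respectively. Since balls of $L_2(\Omega)$ are weakly compact, the convergence is uniform on them. The function $u_\varepsilon-u_0$ solves the homogeneous equation in $\Omega\setminus\Pi_\varepsilon$ and vanishes on $\partial\Omega$. Caccioppoli's inequality therefore gives the convergence in $W_2^1(\Omega\setminus\Pi_t)$.

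It remains to verify (2.4). Take bounded $f^1,\dots,f^k$ with solutions $\mathbf u_\varepsilon$ and $\mathbf u_0$. Put $\boldsymbol\phi=\gamma\mathbf u_0$ and $G=\mathbf a\cdot V\ge0$. Let $\zeta\in C_0^\infty(-\tau_0,\tau_0)$ be non-negative and equal to $1$ near zero. Test the $k$ identities (2.2) with the components of $\mathbf v_\varepsilon=\chi(s)\zeta(\tau)V(\mathbf u_\varepsilon)$ and add them:
$$\int_{\Omega^\varepsilon}\big(\nabla\mathbf u_\varepsilon\cdot\nabla\mathbf v_\varepsilon+(\mathbf u_\varepsilon-\mathbf f)\cdot\mathbf v_\varepsilon\big)+\int_{\partial\theta^\varepsilon}\beta^\varepsilon\chi\,G(\mathbf u_\varepsilon)=0 .$$

In $\Omega^\varepsilon\cap\Pi_t$, the term $\chi\zeta\,\nabla\mathbf u_\varepsilon\cdot\nabla V(\mathbf u_\varepsilon)$ is non-negative. The other volume terms contribute $O(t^{1/2})$ uniformly in $\varepsilon$, because $\mathbf u_\varepsilon$ is bounded in $L_\infty$ and in $W_2^1$.

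In $W_2^1(\Omega\setminus\Pi_t)$, the functions $\mathbf u_\varepsilon$ converge strongly to $\mathbf u_0$, and $\mathbf v_\varepsilon$ converge weakly to $\chi\zeta V(\mathbf u_0)$. Letting $\varepsilon\to0$ and then $t\to0$, we obtain from (2.3)
$$\langle\mathbf p,\chi V(\boldsymbol\phi)\rangle\ge\limsup_{\varepsilon\to0}\int_{\partial\theta^\varepsilon}\beta^\varepsilon\chi\,G(\mathbf u_\varepsilon).$$
Since $\beta^\varepsilon\ge b$, Lemma 4 gives (2.4) for bounded right-hand sides.

These right-hand sides produce a dense subset of $\Lambda$. Under strong convergence of $(\boldsymbol\phi,\mathbf p)$, the functions $V(\boldsymbol\phi)$ converge weakly in $W_2^{1/2}$, so the left-hand side of (2.4) converges. The right-hand side is lower semicontinuous by Fatou's lemma. Thus $\Lambda$ is admissible. ∎

## 6. Perforation for a prescribed homogenized problem

In this section we prove Theorem 2. We first build a perforation that nearly reproduces finitely many solutions of (2.3). It contains many small copies of the networks from Lemma 6, with chambers as nodes and thin tubes as edges.

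Throughout, $C$ depends only on $\Omega$ and $S$. The symbols $O$ and $o$ refer to the limit $r\to0$ of the scale introduced below. They may depend on all earlier choices, but not on the test function or on the indices $i,j$.

### 6.1. Construction of the cavities

Fix $f^1,\dots,f^k\in L_2(\Omega)$ and $\delta>0$. Let $(\mathbf u,\mathbf p)$ be the solutions of (2.3), and put $\boldsymbol\phi=\gamma\mathbf u$ and $W=\{\boldsymbol\phi_+\ne\boldsymbol\phi_-\}$. By (2.4), Lemma 6 applies to
$$\mathbf p^0:=\mathbf p-b\,1_W\mathbf a(\boldsymbol\phi).$$

Having fixed the objects provided by that lemma, choose $\mathbf u'$ and $W'$ by Lemma 5, and put $\boldsymbol\phi'=\gamma\mathbf u'$. Let $\beta=b$ if $b>0$, and let $\beta$ be a small positive number if $b=0$. We make these choices so that $\|\mathbf u'-\mathbf u\|_{\mathcal H}\le\delta$, inequality (4.5) holds with $\boldsymbol\phi'$ in place of $\boldsymbol\phi$, and
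$$\|\beta1_{W'}\mathbf a(\boldsymbol\phi')-b1_W\mathbf a(\boldsymbol\phi)\|_{L_2(S)}\le\delta .$$
Then (4.3) gives
$$\Big|\langle\mathbf p,\gamma\mathbf v\rangle-\beta\int_{W'}\mathbf a(\boldsymbol\phi')\cdot\gamma\mathbf v\,ds-\sum_iq_i\cdot\langle\gamma\mathbf v\rangle_i\Big|\le C\delta\|\mathbf v\|_{\mathcal H}. \tag{6.1}$$

*Model blocks.* We place the $i$-th network in the cube $Q=[-1,1]^n$. Represent its edges by disjoint vertical segments of length $1/2$. The two terminal edges start at the centres of the top and bottom faces, and all other segments lie in the interior of $Q$.

Since $n\ge3$, the endpoints belonging to each inner node $z$ can be joined by a polygonal tree in the interior of $Q$, so that the trees are disjoint and meet the segments only at these endpoints. Thicken the trees to connected Lipschitz domains $K_z$ with disjoint closures, which we call chambers. Each $\overline{K_z}$ meets the segments only at its own endpoints, and $\partial K_z$ is flat and horizontal near them.

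By corrugating a small piece of $\partial K_z$, we can give it any sufficiently large area. Since $m_z>0$, for every large $T$ we can arrange
$$\beta|\partial K_z|=Tm_z. \tag{6.2}$$
Replace the segment of each edge $\{z,z'\}$ by a round tube with cross-sectional area $Trc_{zz'}/2$. For small $r$ the tubes are disjoint and touch the chambers only at their ends.

*Distribution along $S$.* For a large integer $M$ define $\mu$ and $r$ by
$$\mu=M^{1-n}=Tr^{n-1}.$$
Divide each $D_i$, in its chart, into $M^{n-1}$ equal cubes $D_{ij}$ with centres $s_{ij}$. Discard those meeting $\partial W'$; their total area is $O(r)$. For each remaining cube, map $Q$ into $\Pi_r$ by
$$(y',y_n)\mapsto\big(s=\exp_{s_{ij}}(ry'),\ \tau=ry_n\big).$$
This map multiplies lengths by $r(1+O(r))$. We call its image a block, and the projection of the block to $S$ its footprint.

The ratio of the side of $D_{ij}$ to $r$ is proportional to $T^{1/(n-1)}$. We fix $T$ so large that (6.2) can be achieved, that each footprint lies inside $D_{ij}$ at distance greater than $2r$ from $\partial D_{ij}$, and that
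$$\beta\sup_{\Pi_{\tau_0}}|\mathbf a(\mathbf u')|\,(I/T)^{1/2}\le\delta. \tag{6.3}$$

Let $W_r$ be the union of $\overline{W'}$ and all footprints, and put $\Sigma=\{s\in W_r,\ |\tau|\le r\}$. The set $\theta^\varepsilon$ is obtained by carving out of $\Sigma$ the chambers and tubes of all blocks. Here $M$ is the least integer for which $r<\varepsilon$, and $\beta^\varepsilon=\beta$. Assumption A2 holds for small $\varepsilon$.

Define an approximate solution $\tilde{\mathbf u}\in W_2^1(\Omega^\varepsilon;\mathbb R^{dk})$ as follows. It equals $\mathbf u'$ outside $\Sigma$, which is legitimate because $\mathbf u'$ has no jump outside $W'$. It equals the constant $z$ in each copy of $K_z$. Along each vertical segment of a tube it interpolates linearly between the end values.

### 6.2. Estimates in one block

Let $\mathbf w\in W_2^1(\Omega^\varepsilon;\mathbb R^{dk})$, and fix a block. Let $B$ be the union of its chambers and tubes, and put $\Gamma_B=\partial B\cap\partial\theta^\varepsilon$.

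Define a function $w=w^{ij}$ on the nodes. For an inner node, $w_z$ is the mean of $\mathbf w$ over $K_z$ in the variables $y$. The values $w_\pm$ are the means of $\mathbf w|_{\tau=\pm r}$ over $D_{ij}$ in the chart of $D_i$. Let $E_{ij}$ be the integral of $|\nabla\mathbf w|^2$ over $B$ and the two caps $\{s\in D_{ij},\ r<\pm\tau<2r\}$. Put
$$\varpi_{ij}^2:=E_{ij}/\mu+|w_+|^2 .$$

**Lemma 7.** *For small $r$ one has $\mu\mathcal D_i(w)\le2E_{ij}$ and $\|\mathbf w\|^2_{L_2(B)}=O(r)\mu\varpi_{ij}^2$. Moreover,*
$$\int_B\nabla\tilde{\mathbf u}\cdot\nabla\mathbf w+\beta\int_{\Gamma_B}\mathbf a(\tilde{\mathbf u})\cdot\mathbf w=\mu\Big(\mathfrak n_i\big(v^{\boldsymbol\phi'(s_{ij})},w\big)+o(1)\varpi_{ij}\Big). \tag{6.4}$$

*Proof.* We omit the indices and work in the variables $y$. There the Dirichlet integral over $B$ and the caps equals $(1+O(r))TrE/\mu$. The caps are uniformly bi-Lipschitz images of a fixed box, and we treat them as the chambers of the terminals.

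Let $\bar w_{zz'}$ be the mean of $\mathbf w$ over the end of the tube $\{z,z'\}$ that adjoins $z$. This end has area of order $r$. Hölder's inequality, Poincaré's inequality and the trace embedding of $W_2^1$ into $L_{2(n-1)/(n-2)}$ give
$$|\bar w_{zz'}-w_z|=O\big(r^{-\frac{n-2}{2(n-1)}}\big)(rE/\mu)^{1/2}=o(1)(E/\mu)^{1/2}. \tag{6.5}$$
The Dirichlet integral over the tube is at least $Trc_{zz'}|\bar w_{zz'}-\bar w_{z'z}|^2$. With (6.5), this gives $\mathcal D(w)\le(1+o(1))E/\mu$. Since the network is connected, $|w_z|=O(\varpi)$ at every node.

The norms of $\mathbf w-w_z$ in $L_2(K_z)$ and $L_2(\partial K_z)$ are $O(r^{1/2})\varpi$. Integrating along a tube from one of its ends, we find that the $L_2$-norm of $\mathbf w$ over the tube is also $O(r^{1/2})\varpi$. Returning to the variables $x$ gives the bound for $\|\mathbf w\|_{L_2(B)}$.

In a tube between inner nodes,
$$\int\nabla_y\tilde{\mathbf u}\cdot\nabla_y\mathbf w\,dy=Trc_{zz'}(z-z')\cdot(\bar w_{zz'}-\bar w_{z'z}).$$
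In a terminal tube the same formula holds with the terminal value $\boldsymbol\phi'_\pm(s_{ij})$ and an error $O(r^2)\varpi$. Indeed, on the outer end of the tube, $\mathbf u'=\boldsymbol\phi'_\pm(s_{ij})+O(r)$ in the $C^1$-norm with respect to $y$. The distortion of the metric gives another error $O(r^2)\varpi$. Multiplying by $r^{n-2}$ and using (6.5), we obtain the conductance terms of (6.4).

The tube ends have area $O(r)$. Hence, by (6.2), the wall of the chamber $K_z$ contributes
$$\beta r^{n-1}\big(|\partial K_z|\,\mathbf a(z)\cdot w_z+o(1)\varpi\big)=\mu\big(m_z\mathbf a(z)\cdot w_z+o(1)\varpi\big).$$

Finally, a tube has radius $\varrho$ of order $r^{1/(n-1)}$ and volume $O(r)$. The integral of $|\mathbf w|$ over its lateral surface is at most
$$C\int_{\text{tube}}\big(\varrho^{-1}|\mathbf w|+|\nabla_y\mathbf w|\big)\,dy=O(r/\varrho)\varpi=o(1)\varpi,$$
because $n\ge3$. These surfaces therefore contribute $o(1)\mu\varpi$ to (6.4). ∎

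### 6.3. Proof of Theorem 2

For $\mathbf w$ vanishing on $\partial\Omega$, write $\|\mathbf w\|=\|\mathbf w\|_{W_2^1(\Omega^\varepsilon)}$ and $\hat{\mathbf w}=\mathbf w\circ\Phi_r\in\mathcal H^k$. We estimate the residual
$$\mathcal R(\mathbf w):=(\tilde{\mathbf u},\mathbf w)_{W_2^1(\Omega^\varepsilon)}+\beta\int_{\partial\theta^\varepsilon}\mathbf a(\tilde{\mathbf u})\cdot\mathbf w-(\mathbf f,\mathbf w)_{L_2(\Omega^\varepsilon)}$$
by splitting it into four parts. Call an error *small* if it is at most $(C\delta+o(1))\|\mathbf w\|$.

*The region $\Omega\setminus\Pi_r$.* After the change of variables $\Phi_r$, its contribution is $(\mathbf u',\hat{\mathbf w})_{\mathcal H}-(\mathbf f,\hat{\mathbf w})+o(1)\|\mathbf w\|$. By (2.3), this equals $-\langle\mathbf p,\gamma\hat{\mathbf w}\rangle$ up to a small error.

*Volume terms in $\Pi_r$.* The zero-order terms over $\Omega^\varepsilon\cap\Pi_r$ and the gradient term over $\Pi_r\setminus\Sigma$ are $o(1)\|\mathbf w\|$. This holds because $\tilde{\mathbf u}$ and $\nabla\mathbf u'$ are bounded there and $\|\mathbf f\|_{L_2(\Pi_r)}\to0$.

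*The outer boundary of $\Sigma$.* Integration along normals from $\tau=r$ gives
$$\|\mathbf w\|^2_{L_2(\Pi_r\setminus\Sigma)}\le Cr\|\mathbf w\|^2. \tag{6.6}$$
The lateral surface of $\Sigma$ has a collar of width $r$ in $\Pi_r\setminus\Sigma$. The rescaled trace inequality and (6.6) bound the $L_2$-norm of $\mathbf w$ on this surface by $C\|\mathbf w\|$. The same bound holds on $\tau=\pm r$.

The lateral surface and the faces over $W_r\setminus W'$ have total area at most $CI/T+O(r)$. By (6.3), their contribution is small. The outer ends of the terminal tubes have total area $O(r)$. Hence this part of $\mathcal R$ equals $\beta\int_{W'}\mathbf a(\boldsymbol\phi')\cdot\gamma\hat{\mathbf w}\,ds$ up to a small error.

*The blocks.* We have $\sum E_{ij}\le\|\mathbf w\|^2$ and $\sum\mu\varpi_{ij}^2=O(1)\|\mathbf w\|^2$. By Lemma 7 and (4.4), the blocks contribute $\sum_{i,j}\mu\,q_i\cdot(w^{ij}_+,w^{ij}_-)$ with an error at most
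$$\Big(\sum_{i,j}\mu\big(\delta_i+\kappa^{1/2}|\boldsymbol\phi'(s_{ij})-\xi_i|\big)^2\Big)^{1/2}\Big(2\sum_{i,j}E_{ij}\Big)^{1/2}+o(1)\|\mathbf w\| .$$
The sums over $j$ in the first factor are Riemann sums, so the error is small by (4.5) for $\boldsymbol\phi'$. Restoring the discarded cubes costs $O(r^{1/2})\|\mathbf w\|$. The main term then becomes $\sum_iq_i\cdot\langle\gamma\hat{\mathbf w}\rangle_i$.

Adding the four parts and using (6.1), we obtain $|\mathcal R(\mathbf w)|\le(C\delta+o(1))\|\mathbf w\|$. For $\mathbf w=\mathbf u_\varepsilon-\tilde{\mathbf u}$, identity (2.2) and the monotonicity of $a$ give $\|\mathbf w\|^2\le-\mathcal R(\mathbf w)$. Therefore
$$\|\mathbf u_\varepsilon-\mathbf u\|_{W_2^1(\Omega\setminus\Pi_\varepsilon)}\le C\delta+o(1). \tag{6.7}$$
In addition, Lemma 7, (6.6) and integration along normals in $\Pi_\varepsilon\setminus\Pi_r$ give
$$\|w\|_{L_2(\Omega^\varepsilon\cap\Pi_\varepsilon)}\le o(1)\|w\|_{W_2^1(\Omega^\varepsilon)}\qquad\text{uniformly in }w. \tag{6.8}$$

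Now let $f^1,f^2,\dots$ be dense in $L_2(\Omega)$. Carry out the construction for $f^1,\dots,f^k$ and $\delta=1/k$. Choose $\varepsilon_k\downarrow0$ so that the terms $o(1)$ in (6.7) and (6.8) are at most $1/k$ for $\varepsilon\le\varepsilon_k$. Use the $k$-th perforation when $\varepsilon_{k+1}<\varepsilon\le\varepsilon_k$.

For this family (6.8) holds, and
$$\|u_\varepsilon(f)-u_0(f)\|_{W_2^1(\Omega\setminus\Pi_\varepsilon)}\to0$$
for each $f=f^l$. Since the solutions depend on $f$ in a uniformly Lipschitz way, the same holds for every $f\in L_2(\Omega)$.

Finally, let $f_\varepsilon\rightharpoonup f$ along a sequence, and put $w_\varepsilon=u_\varepsilon(f_\varepsilon)-u_\varepsilon(f)$. By (4.1) and (6.8), the functions $1_{\Omega^\varepsilon}w_\varepsilon$ form a precompact sequence in $L_2(\Omega)$. Then (4.2) gives $\|w_\varepsilon\|_{W_2^1(\Omega^\varepsilon)}\to0$. Together with Lemma 2, this shows, as in Section 5, that the convergence in $W_2^1(\Omega\setminus\Pi_\varepsilon)$ is uniform on balls of $L_2(\Omega)$.

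On such balls the norms of $u_\varepsilon$ and $u_0$ in $L_2(\Omega^\varepsilon\cap\Pi_\varepsilon)$ also tend to zero uniformly, by (6.8) and the bound $\|u_0\|_{L_2(\Pi_\varepsilon)}\le C\varepsilon^{1/2}\|u_0\|_{\mathcal H}$. This gives the convergence in $L_2(\Omega^\varepsilon)$. ∎
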